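\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\pe{\Psi^{\eps}}
\def\N{{\mathcal N}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\V{{\mathcal V}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[The limit of uniform accuracy]{The limit of uniform accuracy: the semiclassical linear Schr\"odinger equation in the plane is BQP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the computational complexity of the semiclassical linear Schr\"odinger equation. We construct one smooth, bounded, time-independent potential on $\RR^2$ and one WKB datum whose translates simulate all quantum circuits, in times barely longer than the Ehrenfest time. Conversely, for Gevrey potentials, a time-splitting scheme with $T\,\mathrm{polylog}(T/\eps\delta)$ flows computes the wave function at time $T$ within $\delta$, through caustics, and runs in polynomial time on a quantum computer. Predicting where the mass goes is therefore BQP-complete. Unless $\mathrm{BPP}=\mathrm{BQP}$, no classical method is uniformly accurate at a cost polynomial in $T$.
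\end{abstract}

\maketitle

\section{Introduction}

This article is about the cost of computing, for small $\eps>0$, the solution of
\begin{equation}\label{eq:S}
i\eps\pa_t\pe=-\frac{\eps^2}{2}\Delta\pe+\V\pe,\qquad x\in\RR^d.
\end{equation}
The potential $\V$ is real, smooth and bounded, and it depends neither on $t$ nor on $\eps$. The initial datum is a WKB state placed at a point $x_*$:
\begin{equation}\label{eq:data}
\pe(0,x)=A_0(x-x_*)\,e^{iS_0(x-x_*)/\eps},\qquad \|A_0\|_{L^2}=1.
\end{equation}

\subsection{Motivation}
A numerical method is \emph{uniformly accurate} (UA) if the work needed to reach a given accuracy stays bounded as $\eps\to0$. Chartier, Le Treust and M\'ehats \cite{CLM}, building on \cite{BCM}, constructed splitting schemes for the phase and the amplitude. They proved that the first-order one is UA until caustics form, and observed that uniformity is then lost. For observables, error bounds that survive caustics are known for the usual splitting \cite{GJP,LL,BF}, but their constants grow exponentially with the final time $T$. They rest on the correspondence with classical mechanics, which is available in general only up to the Ehrenfest time $c\log(1/\eps)$ \cite{BR}.

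This leaves a basic question. \emph{Can a better method be UA at a cost that grows only polynomially with $T$?}

The same question arises for quantum computers. They store a grid of mesh $\eps$ on $O(\log(1/\eps))$ qubits \cite{Za}. However, the algorithms of \cite{JLL} use a number of steps which is a power of $1/\eps$, and the uniform bounds of \cite{BF} are for fixed $T$. An exponential gain has been proposed for kicked systems \cite{GS}, without a hardness theorem. Schr\"odinger dynamics is known to be hard when the dimension grows with the input \cite{ZLLW}. To our knowledge, no such result was available for a smooth potential in a fixed dimension.

We answer both questions by identifying the complexity of \eqref{eq:S}.

\subsection{Reformulation of the problem}
We call a function $f$ on $\RR^d$ \emph{admissible} if, for some $K,s\ge1$,
\begin{equation}\label{eq:gevrey}
\sup|\pa^\alpha f|\le K^{|\alpha|+1}(|\alpha|!)^s\quad\text{for all }\alpha,
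\end{equation}
and if its value at a dyadic point can be computed within $2^{-q}$ in a time polynomial in $q$ and in the number of digits of the point. Fix admissible $\V$, $S_0$ and $A_0$, the first two real and the last compactly supported.

\smallskip\noindent
\textbf{Problem (P).} The input consists of the positive integers $T$ and $\log(1/\eps)$, in unary, and of $x_*\in\ZZ^d$, in binary. The mass $\int_{x_1>0}|\pe(T,x)|^2dx$ is promised to be at least $2/3$ or at most $1/3$. Decide which.
\smallskip

Polynomial time thus means polynomial in $T$, in $\log(1/\eps)$ and in the number of digits of $x_*$. This is a weaker demand than uniform accuracy with a cost polynomial in $T$. We write BPP and BQP for the classes of promise problems solvable with bounded error in polynomial time on a classical and on a quantum computer.

A \emph{circuit of size $m$} acts on $n\le m$ qubits, all initially in the state $|+\rangle$. It is a product of $m$ gates $e^{i\pi\mathsf P/8}$, where $\mathsf P$ is one of the Pauli operators $\mathsf X_j$, $\mathsf Z_j$, $\mathsf Z_j\mathsf Z_l$. Let $p_\pm$ be the probability that a final measurement of $\mathsf Z_1$ gives $\pm1$. Up to phases, these gates generate the Hadamard, $\pi/8$ and controlled-$\mathsf Z$ gates. Hence deciding between $p_+\ge9/10$ and $p_+\le1/10$ is BQP-complete \cite{NC}.

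\subsection{Construction of the potential}
In the plane $(x,y)$, a wave with unit momentum in $y$ experiences $\V(\cdot,y)$ as a time-dependent potential in $x$. This picture is accurate as long as the transverse width is much smaller than $\eps^{1/4}$. On the other hand, a cubic term of the potential produces phases of order one as soon as the width exceeds $\eps^{1/3}$. We work between these two scales, with $x=\eps^{3/10}z$. The construction has three layers.
\begin{enumerate}[(i)]
\item The qubits are stored in the digits of $z$. The gates become phases $e^{ia\cos(\alpha z+\vartheta)}$, with exponentially large frequencies, and their analogues in the Fourier variable.
\item A smooth potential cannot produce such phases directly. We obtain them from cubic phases and Fourier transforms, by iterating a quantized H\'enon map close to $z\mapsto2z^2-1$ and then undoing the iteration.
\item Each cubic phase and each Fourier transform is produced by a piece of potential of length $O(\log(1/\eps))$ along the $y$ axis.
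\end{enumerate}

\subsection{Main results}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item For every $d$ and all admissible $\V,A_0,S_0$ as above, Problem (P) is in BQP.
\item For $d=2$, there are admissible $\V,A_0,S_0$ for which Problem (P) is BQP-hard. For each $\lambda>0$, it remains so when restricted to $T\le(\log(1/\eps))^{1+\lambda}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For the data of Theorem \ref{thm:main}(ii), suppose that a classical randomized algorithm computes the mass in a half-plane within $1/10$, with probability $2/3$ and in polynomial time. Then $\mathrm{BPP}=\mathrm{BQP}$. In particular, integers can then be factored in randomized polynomial time.
\end{corollary}

The two halves of Theorem \ref{thm:main} come from the following statements, which involve no complexity assumption.

\begin{theorem}\label{thm:univ}
There are admissible $\V,A_0,S_0$ on $\RR^2$ and a polynomial $\Pi$ with the following property. Given a circuit of size $m$ and an integer $k\ge\Pi(m)$, one can compute in time polynomial in $k$ two integers $y_*$ and $T\le\Pi(m)k$ such that, for $\eps=e^{-10k}$ and $x_*=(0,y_*)$,
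\[
\int_{\pm x\in[1/2,2]}|\pe(T,x,y)|^2\,dx\,dy\ \ge\ p_\pm-\frac1{10}.
\]
\end{theorem}

Let $\N_1=\frac{i\eps}2\Delta$ and $\N_2=-\frac i\eps\V$ be the generators of the kinetic and potential flows.

\begin{theorem}\label{thm:split}
Let $\V,S_0,A_0$ satisfy \eqref{eq:gevrey}, with $A_0$ compactly supported. For $\eps,\delta\in(0,1]$ and $T\ge1$, there are $t_1,\dots,t_N\in[-1,1]$ and $i_1,\dots,i_N\in\{1,2\}$ such that
\[
\big\|e^{t_1\N_{i_1}}\cdots e^{t_N\N_{i_N}}\pe(0)-\pe(T)\big\|_{L^2}\le\delta,
\qquad N\le C\,T\log^C\Big(2+\frac T{\eps\delta}\Big).
\]
The constant $C$ depends only on $d,K,s$ and the support of $A_0$. The $t_j$ and $i_j$ can be computed in time polynomial in $T$, $\log(1/\eps\delta)$ and the number of digits required.
\end{theorem}

\begin{remark}
In Theorem \ref{thm:univ} the two outcomes are a unit distance apart, so hardness also holds for a fixed smooth observable. For $T\le c\log(1/\eps)$, such observables are given by classical trajectories as $\eps\to0$ \cite{BR}. In this sense the exponent $1+\lambda$ cannot be lowered below $1$. Adding free variables gives the result for all $d\ge2$.
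\end{remark}

\begin{remark}
This is a worst-case result. The potential is designed for the purpose, and it is neither periodic nor analytic. We do not settle the case $d=1$, and Corollary \ref{cor} does not exclude UA methods for fixed $T$. Our polynomials have large degrees, and we do not propose Theorem \ref{thm:split} as a practical scheme.
\end{remark}

Several ingredients have antecedents. Qubits encoded in periodic functions of a position come from \cite{GKP,PBM}. Long registers stored in a few oscillators appear in \cite{BCCK,BDK}, where oscillator--qubit gates are taken as given. The universality of Gaussian and cubic gates is due to \cite{LB}. What we need and prove is a version with one mode, exponentially large energy and polynomially many gates. The moving clock goes back to \cite{Fe}, approximation by compositions of H\'enon maps to \cite{Tu}, and the design of an oscillator from one of its solutions is the method of \cite{Ch}. Classical analogues of Theorem \ref{thm:univ} are found in \cite{Mo,Ta}.

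Theorem \ref{thm:split} combines a commutator error formula in the manner of \cite{DT,CSTWZ} with product formulas of polylogarithmic length. The existence of such formulas is due to Murota, Dai and Koczor \cite{MDK}, and we claim no novelty for it. We give an independent proof of the version that we need, with a much worse exponent.

Section \ref{sec:prep} states three lemmas, one for each layer, and deduces Theorem \ref{thm:univ} from them. They are proved in Section \ref{sec:lemmas}. Section \ref{sec:split} treats the splitting scheme and its quantum implementation. The product formulas are built in Appendix \ref{app}.

\section{Preparatory results and proof of Theorem \ref{thm:univ}}\label{sec:prep}

\subsection{Notations}
In Sections \ref{sec:prep} and \ref{sec:lemmas}, $C$ denotes absolute constants and $\delta\in(0,1/2)$ is a constant fixed in Section \ref{sec:proof}. The polynomials $\poly(m)$ may depend on $\delta$. To compute a real number means to compute any number $q$ of its digits, in a time which is also polynomial in $q$. Unmarked norms are $L^2$ norms.

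Let $b(t)=e^{-1/t}\one_{t>0}$ and
\[
\kappa(t)=\frac{b(t-\frac13)}{b(t-\frac13)+b(\frac23-t)},\qquad
\chi(z)=1-\kappa(|z|-1),\qquad g(z)=2\cos\Big(\frac\pi2\kappa(4|z|)\Big).
\]
These functions and their derivatives are admissible with $s=2$. The function $\kappa$ increases from $0$ to $1$ on $[\frac13,\frac23]$. The cutoff $\chi$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The function $g$ vanishes outside $[-\frac14,\frac14]$, and $\|g\|=1$ because $\kappa(t)+\kappa(1-t)=1$. We take
\begin{equation}\label{eq:A0}
A_0(x,y)=g(y)\,e^{y/2}g(e^yx),\qquad S_0(x,y)=\Big(y-\frac{x^2}2\Big)\chi(x)\chi(y).
\end{equation}

On $L^2(\RR_z)$, let $D=-i\pa_z$ and
\[
\nu(\varphi)=\|z\varphi\|+\|D\varphi\|,\qquad
\mu_R(\varphi)=\|\one_{|z|>R}\,\varphi\|+\|\one_{|D|>R}\,\varphi\|.
\]
Then $\mu_R$ is a seminorm, with $\mu_R(\varphi)\le2\|\varphi\|$ and $\mu_R(\varphi)\le\nu(\varphi)/R$.

An \emph{elementary gate} is either $e^{iG(z)}$, with $G$ a real polynomial of degree at most $3$, or
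\[
\F_\eta\varphi(z)=(2\pi|\eta|)^{-1/2}\int e^{-izz'/\eta}\varphi(z')\,dz',\qquad \eta\in\pm e^{\ZZ}.
\]
Its \emph{parameters} are the coefficients of $G$, or $\eta$ and $1/\eta$. We have
\begin{equation}\label{eq:Feta}
\F_\eta^{-1}=\F_{-\eta},\qquad \F_\eta^*z\F_\eta=\eta D,\qquad \F_\eta^*D\F_\eta=-z/\eta.
\end{equation}
A \emph{kick} is an operator $e^{ia\cos(\alpha z+\vartheta)}$ or $e^{ia\cos(\alpha D)}$, with $a,\alpha$ real and $|\vartheta|\le\pi$. Finally, $I_\pm=\pm[\frac34,\frac54]$.

\subsection{The main lemmas}

\begin{lemma}\label{lem:code}
Given a circuit of size $m$, one can compute in time $\poly(m)$ a sequence of $\poly(m)$ kicks and a number $\eta\in e^\ZZ$, with $|a|,|\alpha|,\eta^{\pm1}\le e^{\poly(m)}$, such that the following holds. The state $\psi$ obtained from $g$ by applying the kicks and then $\F_\eta$ satisfies
\begin{equation}\label{eq:out}
\|\one_{I_\pm}\psi\|^2\ge p_\pm-\delta.
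\end{equation}
\end{lemma}

\begin{lemma}\label{lem:kick}
Let $R\ge C$ and $R'=\exp(C\log^2R)$, and let $U$ be a kick with $|a|,|\alpha|\le R$. One can compute from $a,\alpha,\vartheta$, in time polynomial in $\log R$, at most $C\log R$ elementary gates with parameters bounded by $R'$ and with the following property. For every Schwartz function $\psi$ with $\|\psi\|=1$ and $\nu(\psi)\le R$, their product maps $\psi$ within $C/R$ of $U\psi$, and each intermediate state $\psi'$ satisfies $\mu_{R'}(\psi')\le C/R$.
\end{lemma}

\begin{lemma}\label{lem:track}
Let $U_1,\dots,U_N$ be elementary gates with parameters bounded by $R\ge2$. Set $\psi_0=g$ and $\psi_j=U_j\psi_{j-1}$. Assume that $\sum_{j=0}^N\mu_R(\psi_j)\le\delta$ and that $\psi_N$ satisfies \eqref{eq:out}. Let $k$ be an integer with $e^k\ge NR^8/\delta$, and let $\eps=e^{-10k}$.

There are an integer $T\in[k,CNk]$ and a real function $\V_0$ supported in the strip $-1\le y\le T+1$, both computable from the gates in time polynomial in $N$ and $k$, such that:
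\begin{enumerate}[(a)]
\item $\V_0$ satisfies \eqref{eq:gevrey} with $s=2$ and an absolute constant $K$;
\item for every bounded real potential equal to $\V_0$ on this strip, the solution with datum \eqref{eq:data}, \eqref{eq:A0} and $x_*=0$ satisfies
\[
\int_{\pm x\in[1/2,2]}|\pe(T)|^2\ge p_\pm-C\sqrt\delta.
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:univ}}\label{sec:proof}
Apply Lemma \ref{lem:code}, and let $N_0$ be the number of kicks. A kick increases $\nu$ by at most $|a\alpha|$. We can therefore choose $R=e^{\poly(m)}$ which bounds all the $|a|$, $|\alpha|$ and $\eta^{\pm1}$, as well as $\nu$ of all the states in Lemma \ref{lem:code}.

Replace each kick by the gates of Lemma \ref{lem:kick}. This gives $N\le CN_0\log R$ elementary gates. By unitarity the errors add up, so the final state moves by at most $CN_0/R$, and every intermediate state has $\mu_{R'}\le CN_0/R$. We enlarge $R$, still of the form $e^{\poly(m)}$, until $NN_0/R$ is small enough compared with $\delta$. The hypotheses of Lemma \ref{lem:track} then hold with $R'$ and $2\delta$, for every $k\ge\Pi(m)$ and a suitable polynomial $\Pi\ge m$. Fix $\delta$ so that the error in (b) is at most $1/10$, and enlarge $\Pi$ so that $T\le\Pi(m)k$.

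It remains to place all the functions $\V_0$ in one potential. Encode the circuit and $k$ in a binary string that begins with $1$ and is padded to a length at least $T+2$. Let $c$ be the integer with this binary expansion, and set $y_*=c^2$. Since $c\ge T+2$, the strips $y_*-1\le y\le y_*+T+1$ are pairwise disjoint. Define $\V(x,y)=\V_0(x,y-y_*)$ on each strip, and $\V=0$ elsewhere.

By (a), $\V$ satisfies \eqref{eq:gevrey}. To evaluate it, one computes $c=\lfloor\sqrt{y+1}\rfloor$, decodes $c$ and constructs $\V_0$. The padding makes this polynomial in the number of digits of $y$. Hence $\V$ is admissible, and (b) concludes the proof.\qed

\smallskip
Theorem \ref{thm:main}(ii) follows by taking for $k$ a polynomial in $m$ larger than $\Pi(m)$ and $\Pi(m)^{1/\lambda}$. Corollary \ref{cor} follows from it and from Shor's algorithm \cite{NC}.

\section{Proof of the main lemmas}\label{sec:lemmas}

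\subsection{Auxiliary results}
The first lemma says that a phase followed by $\F_\eta$ acts on functions of the position almost like a map $f$, which need not be invertible.

\begin{lemma}\label{lem:step}
Let $G$ be real and smooth with polynomially bounded derivatives. Set $f=G'$ and $W=\F_\eta e^{iG/\eta}$, with $\eta>0$. Let $F$ be the sum of a constant and a function in $C_c^\infty(\RR)$. For every Schwartz function $\varphi$,
\[
\|F(z)W\varphi-WF(f(z))\varphi\|\le C\eta\,\|F'\|_{H^2}\big(\|D\varphi\|+\|f'\varphi\|\big).
\]
Moreover, $\|DW\varphi\|=\|z\varphi\|/\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:Feta}, $W^*DW=-z/\eta$ and $W^*zW=f+\eta D$. Duhamel's formula gives
\[
\|e^{i\tau(f+\eta D)}\varphi-e^{i\tau f}\varphi\|\le\Big|\int_0^\tau\eta\|De^{isf}\varphi\|\,ds\Big|
\le\eta\big(|\tau|\,\|D\varphi\|+\tau^2\|f'\varphi\|\big).
\]
We may assume that $F\in C_c^\infty$. Integrate against $|\widehat F(\tau)|$, and use the Cauchy--Schwarz bound $\int(|\tau|+\tau^2)|\widehat F|\le C\|F'\|_{H^2}$.
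\end{proof}

Let $P=-i\eps\pa_x$. We use the following facts about the oscillator
\begin{equation}\label{eq:osc}
i\eps\pa_yu=\tfrac12\big(P^2+a(y)x^2\big)u,
\end{equation}
with $a$ real and smooth \cite[Chapter 4]{Fo}. Its propagator $\mathcal U$ is unitary and preserves the Schwartz space. It satisfies $\mathcal U^*(x,P)^T\mathcal U=M(x,P)^T$, where $M$ is the transfer matrix of $x''=-ax$ over the same interval. This relation determines $\mathcal U$ up to a constant phase.

\begin{lemma}\label{lem:profile}
Let $a_0,a_1\in\{0,-1\}$, and let $M\in SL_2(\RR)$ have entries computable in polynomial time. There is a real function $a$, admissible with $s=2$, equal to $a_0$ for $y\le\frac13$ and to $a_1$ for $y\ge\frac23$, whose transfer matrix over $[0,1]$ is $M$.
\end{lemma}

\begin{proof}
Let $w_j$ solve $w_j''=-a_jw_j$, with $(w_0,w_0')^T(0)=(1,i)^T$ and $(w_1,w_1')^T(1)=M(1,i)^T$. Both satisfy $\operatorname{Im}(\overline{w_j}w_j')=1$. Hence $w_j=(\theta_j')^{-1/2}e^{i\theta_j}$, with $\theta_j$ analytic and $\theta_j'>0$. Add a multiple of $2\pi$ to $\theta_1$ so that $\theta_1\ge\theta_0$ on $[0,1]$.

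The function $\theta=(1-\kappa)\theta_0+\kappa\theta_1$ then has $\theta'>0$. Set $w=(\theta')^{-1/2}e^{i\theta}$. Since $\operatorname{Im}(\overline ww')=1$, the function $a=-w''/w$ is real. As $w=w_0$ for $y\le\frac13$ and $w=w_1$ for $y\ge\frac23$, the transfer matrix maps $(1,i)^T$ to $M(1,i)^T$, so it equals $M$. Finally, $a$ is an explicit analytic expression in $y,\kappa,\kappa',\kappa'',\kappa'''$, so it is admissible.
\end{proof}

\subsection{Study of the encoding}
We prove Lemma \ref{lem:code}. States of $n$ qubits are functions $v$ on $\{\pm1\}^n$, with the uniform probability measure. The operator $\mathsf Z_j$ multiplies by the $j$-th variable, $\mathsf X_j$ changes the sign of this variable, and the initial state is $v=1$.

Let $B\ge6$ be an even integer, and let $d_j(z)=\lfloor B^jz\rfloor \bmod B$ be the digits of $z$. Let $r$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. Set
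\[
\sigma_j(z)=r(B^jz)\quad(1\le j\le n),\qquad Jv(z)=g(z)\,v(\sigma(z)).
\]
Thus $\sigma_j=1$ exactly when $d_{j+1}<B/2$, and $J1=g$. For $z$ uniform in $[0,1]$, the digits are independent and uniform. Since $\sigma$ is $1/B$-periodic and $B^{-1}\sum_{l\in\ZZ}g(z+l/B)^2=1+O(1/B)$,
\begin{equation}\label{eq:iso}
\|Jv\|^2=(1+O(1/B))\|v\|^2.
\end{equation}
Let $E_j$ be the set where $d_j\in\{0,\frac B2-1,\frac B2,B-1\}$. Its conditional probability given $\sigma$ is $4/B$, so
\begin{equation}\label{eq:bad}
\int_0^1\one_{E_j}|v(\sigma)|^2dz=\frac4B\|v\|^2.
\end{equation}

\smallskip\noindent\emph{The operators $\mathsf X_j$.}
Let $\tau_j=B^{-j}/2$. Adding $\pm\tau_j$ to $z$ changes $d_{j+1}$ by $B/2$, keeps the later digits, and carries at most one unit into $d_j$. If $z\notin E_j$, the only effect on $\sigma$ is to change the sign of $\sigma_j$. By symmetry, the same holds if $z\pm\tau_j\notin E_j$. Hence
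\[
\big|v(\sigma(z\pm\tau_j))-(\mathsf X_jv)(\sigma(z))\big|\le\big(\one_{E_j}|v(\sigma)|\big)(z\pm\tau_j)+\big(\one_{E_j}|(\mathsf X_jv)(\sigma)|\big)(z).
\]
With \eqref{eq:bad} and $|g(z\pm\tau_j)-g(z)|\le C/B$, this gives
\[
\|\cos(\tau_jD)J-J\mathsf X_j\|\le CB^{-1/2}.
\]

\noindent\emph{The operators $\mathsf Z_j$.}
Let $r_*$ be the Fej\'er mean of $r$ of order $B^2$. It has mean zero and $|r_*|\le1$. Moreover, $|r_*-r|\le C/B$ at distance at least $1/B$ from $\frac12\ZZ$. So $|r_*(B^jz)-\sigma_j(z)|\le C/B$ outside $E_{j+1}$, and \eqref{eq:bad} gives
\begin{equation}\label{eq:Z}
\|r_*(B^jz)J-J\mathsf Z_j\|\le CB^{-1/2}.
\end{equation}
The same bound follows for $r_*(B^jz)r_*(B^lz)$ and $\mathsf Z_j\mathsf Z_l$.

\smallskip\noindent\emph{The circuit.}
For each generator $\mathsf P$ we have found a bounded self-adjoint operator $M$ with $\|MJ-J\mathsf P\|\le CB^{-1/2}$. By Duhamel's formula, $\|e^{i\pi M/8}J-Je^{i\pi\mathsf P/8}\|\le CB^{-1/2}$. Each $e^{i\pi M/8}$ is a product of at most $CB^4$ kicks, with $|a|\le C$ and $|\alpha|\le CB^{n+2}$. Applying them to $g$ gives a state $\psi'$ with
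\[
\|\psi'-Jv\|\le CmB^{-1/2},\qquad \|D\psi'\|\le CmB^{n+6},
\]
where $v$ is the output of the circuit.

\smallskip\noindent\emph{The reading of the result.}
Let $f(z)=r_*(Bz)$, and let $G$ be its primitive of mean zero. Then $e^{iG/\eta}$ is a product of kicks. Set $\psi=\F_\eta e^{iG/\eta}\psi'$, where $\eta\in e^\ZZ$ is within a factor $e$ of $B^{-n-7}$. Let $F_\pm$ be fixed smooth functions with values in $[0,1]$, supported in $I_\pm$, with $F_\pm(\pm1)=1$. By Lemma \ref{lem:step}, then by \eqref{eq:Z} and the Lipschitz continuity of $F_\pm$, and finally by \eqref{eq:iso},
\[
\|F_\pm\psi\|\simeq\|F_\pm(f)\psi'\|\simeq\|\one_{\sigma_1=\pm1}Jv\|\simeq\sqrt{p_\pm}.
\]
Here $\simeq$ means equality up to $CmB^{-1/2}$. Taking $B$ of order $C(m/\delta)^2$ proves \eqref{eq:out}.\qed

\subsection{Study of the kicks}
We prove Lemma \ref{lem:kick}. After conjugation by $\F_1$, we may assume that $U=e^{ia\cos(\alpha z+\vartheta)}$. Let $r$ be the least integer with $2^r\ge R^6$, and set
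\[
f_0(z)=2^{-r}(\alpha z+\vartheta),\qquad f_1(z)=\dots=f_r(z)=f(z)=2z^2-1.
\]
The $r$-th iterate of $f$ is the Chebyshev polynomial of degree $2^r$. It maps $\sin\theta$ to $\cos(2^r\theta)$. For $|z|\le2R^2$ we have $|\alpha z+\vartheta|\le3R^3$, hence $|f_0(z)|\le1$. Since $|\arcsin t-t|\le|t|^3$, the function $h=f_r\circ\dots\circ f_0$ satisfies
\begin{equation}\label{eq:cheb}
|a|\,|h(z)-\cos(\alpha z+\vartheta)|\le R(3R^3)^34^{-r}\le C/R,\qquad |h'(z)|\le2^rR
\end{equation}
for these $z$. The second bound is Markov's inequality.

Let $\eta=e^{-C_0r}$, where the absolute integer $C_0$ is chosen large below. Set
\[
\eta_j=\eta^{j+1},\qquad W_j=\F_{\eta_j}e^{iG_j/\eta_j},\qquad G_j(z)=\int_0^zf_j,\qquad W=W_r\cdots W_0.
\]
The required sequence of gates is $W^{-1}e^{iaz}W$. It has $4r+5$ terms, whose parameters are bounded by $\exp(Cr^2)$.

\smallskip\noindent\emph{Step 1: truncated states.}
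Consider any smooth function $\varphi_0$ such that
\begin{equation}\label{eq:hyp}
\|\varphi_0\|\le1,\qquad \operatorname{supp}\varphi_0\subset[-2R^2,2R^2],\qquad \|D\varphi_0\|\le\eta^{-1/2}.
\end{equation}
Define $\varphi_{j+1}=\chi W_j\varphi_j$ for $0\le j\le r$. These functions are supported in $[-2,2]$. By Lemma \ref{lem:step}, $\|D\varphi_{j+1}\|\le C+2R^2/\eta_j$. Hence
\[
\eta_j\big(\|D\varphi_j\|+\|f_j'\varphi_j\|\big)\le C\eta^{1/2}\qquad(0\le j\le r).
\]

Let $\mathcal C$ be the class of smooth functions equal to one constant outside $[-4,4]$, and let $|F|_3=\sum_{l=1}^3\sup|F^{(l)}|$. Set $\tilde f_0=f_0$ and $\tilde f_j(z)=\chi(z/2)f(z)$ for $j\ge1$. Then $\tilde f_j=f_j$ on the support of $\varphi_j$, and Lemma \ref{lem:step} gives
\begin{equation}\label{eq:inter}
\|FW_j\varphi_j-W_j(F\circ\tilde f_j)\varphi_j\|\le C\eta^{1/2}|F|_3\qquad(F\in\mathcal C).
\end{equation}
For $j\ge1$, we also have $F\circ\tilde f_j\in\mathcal C$ and $|F\circ\tilde f_j|_3\le C|F|_3$.

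\smallskip\noindent\emph{Step 2: the truncations are small.}
Apply \eqref{eq:inter} repeatedly, starting from $F=1-\chi$ and using $|\varphi_{l+1}|\le|W_l\varphi_l|$ between two applications. This yields
\[
\|(1-\chi)W_j\varphi_j\|\le\big\|\big((1-\chi)\circ\tilde f_j\circ\dots\circ\tilde f_0\big)\varphi_0\big\|+C^r\eta^{1/2}.
\]
The first term on the right vanishes, because $f_0$ maps the support of $\varphi_0$ into $[-1,1]$ and $f$ preserves this interval. Summing over $j$,
\begin{equation}\label{eq:trunc}
\|W_j\cdots W_0\varphi_0-\varphi_{j+1}\|\le C^r\eta^{1/2}\qquad(0\le j\le r).
\end{equation}

\noindent\emph{Step 3: the phase.}
The function $F(z)=\exp(iaz\chi(z/2))$ belongs to $\mathcal C$, equals $e^{iaz}$ on $[-2,2]$, and satisfies $|F|_3\le CR^3$. Using \eqref{eq:inter} and \eqref{eq:trunc}, we move it through $W_r,\dots,W_0$ and obtain
\begin{equation}\label{eq:phase}
\|e^{iaz}W\varphi_0-We^{iah}\varphi_0\|\le C^rR^3\eta^{1/2}.
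\end{equation}
We choose $C_0$ so that the right-hand sides of \eqref{eq:trunc} and \eqref{eq:phase} are at most $1/R$, and so that $\eta^{-1/2}\ge2^{r+2}R^2$.

\smallskip\noindent\emph{Step 4: conclusion.}
Take $\varphi_0=\chi(z/R^2)\psi$. It is within $1/R$ of $\psi$ and satisfies \eqref{eq:hyp}, with $\|D\varphi_0\|\le2R$. By \eqref{eq:phase} and \eqref{eq:cheb}, $\|W^{-1}e^{iaz}W\psi-U\psi\|\le C/R$.

By \eqref{eq:trunc}, each state met while applying $W$ is within $C/R$ of some $\varphi_j$ or some $e^{iG_j/\eta_j}\varphi_j$. For these functions, $\nu\le\exp(Cr^2)$. By \eqref{eq:phase}, the states met afterwards are within $C/R$ of those met while applying $W$ to $e^{iah}\varphi_0$, in reverse order. This last function also satisfies \eqref{eq:hyp}, by \eqref{eq:cheb}, so the same argument applies to it. Hence $\mu_{R'}\le C/R$ throughout.\qed

\subsection{Study of the equation \eqref{eq:S}}
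We prove Lemma \ref{lem:track}. Set $\ell=e^{-3k}$ and $\gamma=R^8e^{-2k}$, and note that
\[
\eps/\ell^2=e^{-4k},\qquad \eps/\ell^3=e^{-k},\qquad \ell^4/\eps=e^{-2k}.
\]
The unitary map $\I\varphi(x)=\ell^{-1/2}\varphi(x/\ell)$ satisfies $x\I=\ell\,\I z$ and $P\I=(\eps/\ell)\,\I D$.

Let $\varphi_j=\chi(z/R)\chi(D/R)\psi_j$ and $\varphi_{\rm out}=\chi\varphi_N$. Then $\|\varphi_j-\psi_j\|\le\mu_R(\psi_j)$. Since $p_++p_-=1$, \eqref{eq:out} gives $\|\varphi_{\rm out}-\psi_N\|\le C\sqrt\delta$. Each $\varphi\in\{g,\varphi_j,\varphi_{\rm out}\}$ is supported in $[-2R,2R]$, has norm at most $1$, and satisfies
\begin{equation}\label{eq:mom}
\|Q\varphi\|\le CR^l\quad\text{for every product $Q$ of $l\le4$ factors $z$ or $D$.}
\end{equation}

\smallskip\noindent\emph{Step 1: the potential.}
We divide $[0,T]$ into $N+4$ consecutive stages of integer length. To each stage we attach a function $u(x,y)$, defined for $y$ in the stage enlarged by $\frac14$ at both ends. In all stages except (d), the potential is
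\[
\V_0(x,y)=\tfrac12\chi(x/3)\,a(y)\,x^2.
\]
Let $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ be the matrix that corresponds to multiplication by $e^{ix^2/2\eps}$. Constant phases are omitted.
\begin{enumerate}[(a)]
\item \emph{Contraction}, of length $3k$. Here $a=-1$ and $u=e^{-ix^2/2\eps}w^{-1/2}g(x/w)$, with $w=e^{-y}$.
\item \emph{Entrance}, of length $1$. Here $a$ is given by Lemma \ref{lem:profile} with $(a_0,a_1,M)=(-1,0,L)$. The function $u$ solves \eqref{eq:osc} and goes from $e^{-ix^2/2\eps}\I g$ to $\I g$.
\end{enumerate}
Next comes one stage for each gate $U_j$, of type (c) or (d).
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item \emph{Gate $\F_\eta$.} By \eqref{eq:Feta}, $\I\F_\eta\I^{-1}$ corresponds to the matrix
\[
\pm\begin{pmatrix}e&0\\0&e^{-1}\end{pmatrix}^{q}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad q=4k+\log|\eta|\in[3k,5k].
\]
We concatenate $q+1$ profiles of Lemma \ref{lem:profile} with $a_0=a_1=0$, one for the signed rotation and then $q$ for the diagonal matrix. The function $u$ solves \eqref{eq:osc} and goes from $\I\varphi_{j-1}$ to $\I U_j\varphi_{j-1}$.
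\item \emph{Gate $e^{iG}$}, on an interval $[y',y'+1]$. Here
\[
\V_0=-\kappa'(y-y')\,\chi(x/3)\,\eps G(x/\ell),\qquad u=\I\big(e^{i\kappa(y-y')G}\varphi_{j-1}\big).
\]
\end{enumerate}
The last two stages are as follows.
\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item \emph{Exit}, of length $1$. Here $(a_0,a_1,M)=(0,-1,L)$. The function $u$ solves \eqref{eq:osc} and goes from $\I\varphi_{\rm out}$ to $e^{ix^2/2\eps}\I\varphi_{\rm out}$.
\item \emph{Expansion}, of length $3k$. Here $a=-1$ and $u=e^{ix^2/2\eps}w^{-1/2}\varphi_{\rm out}(x/w)$, with $w=e^{y-T}$.
\end{enumerate}
We complete the definition by $a=-\kappa(y+1)$ for $y\le0$ and $a=-\kappa(T+1-y)$ for $y\ge T$.

Only finitely many profiles occur, and the coefficients of $\eps G(x/\ell)$ are at most $Re^{-k}\le1$. This proves point (a) of the lemma. The bound on $T$ and the computability are clear. Within distance $\frac14$ of a junction of two stages, $\V_0$ does not depend on $y$.

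\smallskip\noindent\emph{Step 2: estimates within a stage.}
Let $H(y)=P^2/2+\V_0(\cdot,y)$. We claim that on each enlarged stage, with norms in $L^2(\RR_x)$,
\begin{equation}\label{eq:res}
\eps^{-1}\|(i\eps\pa_y-H(y))u\|+\eps\|\pa_yu\|+\eps\|\pa_y^2u\|\le C\gamma.
\end{equation}

In (a) and (f), $u$ is supported in $|x|\le3$, where $\V_0=-x^2/2$. Its phase solves the eikonal equation and its amplitude solves the transport equation. The residual is therefore $\eps^2/2$ times the second $x$-derivative of the amplitude. The first term of \eqref{eq:res} is thus at most $C\eps R^2/\ell^2$, and the others are at most $C\eps R^4$.

In (d), $u$ is again supported in $|x|\le3$, and $i\eps\pa_yu=\V_0u$. On $[-2R,2R]$ we have $|G^{(l)}|\le CR^{4-l}$. The first term is $\|P^2u\|/2\eps\le CR^6\eps/\ell^2$, and the others are at most $C\eps R^8$.

In (b), (c) and (e), write $u(y)=\mathcal U(y)\varphi$, with $\mathcal U(y)$ unitary and $\varphi$ as in \eqref{eq:mom}. Then $\mathcal U^*x\,\mathcal U$ and $\mathcal U^*P\,\mathcal U$ are linear combinations of $z$ and $D$ with coefficients at most $CR\ell$. This is clear in (b) and (e). In (c), after the rotation and $q'\le q$ diagonal steps, these operators are $\pm e^{q'}(\eps/\ell)D$ and $\mp e^{-q'}\ell z$, and $e^q\eps/\ell=|\eta|\ell$. Within each unit step the transfer matrix is bounded.

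Consequently, a product of $l\le4$ factors $x$ or $P$ maps $u$ to a function of norm at most $C(R^2\ell)^l$. The first term of \eqref{eq:res} comes only from the cutoff, and is at most $C\|x^4u\|/\eps\le C\gamma$. With $H_0=(P^2+ax^2)/2$, we also have
\[
\eps\|\pa_yu\|=\|H_0u\|\le CR^4\ell^2,\qquad
\eps\|\pa_y^2u\|\le\eps^{-1}\|H_0^2u\|+C\|x^2u\|\le C\gamma.
\]
This proves \eqref{eq:res}.

\smallskip\noindent\emph{Step 3: the junctions.}
At a junction $y'$, let $u^-$ and $u^+$ be the functions of the two adjacent stages, with matching constant phases. Set $\omega(y')=\sup_{|y-y'|\le1/4}\|u^+(y)-u^-(y)\|$.

At the junctions (a)--(b) and (e)--(f), the two functions agree at $y'$. One of them solves \eqref{eq:osc} with $a=-1$, and the other solves it up to a residual $C\eps\gamma$. Hence $\omega(y')\le C\gamma$.

Near the other junctions, $\V_0=0$ and each $u^\pm$ is either constant in $y$ or a free solution. By \eqref{eq:mom} and \eqref{eq:Feta}, it stays within $CR^4\eps/\ell^2$ of its value at $y'$. The two values at $y'$ differ by $\|g-\varphi_0\|$, by $\|U_j\varphi_{j-1}-\varphi_j\|$, or by $\|U_N\varphi_{N-1}-\varphi_{\rm out}\|$. Therefore
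\begin{equation}\label{eq:jumps}
\sum_{y'}\omega(y')\le C\big(N\gamma+\sqrt\delta\big).
\end{equation}

\noindent\emph{Step 4: conclusion.}
For $t$ in a given stage, set
\[
\Phi(t,x,y)=e^{i(y-t/2)/\eps}\,g(y-t)\,u(x,y),
\]
where $u$ is the function of this stage. Then $\Phi(0)=\pe(0)$ by \eqref{eq:A0}, and
\[
\Big(i\eps\pa_t+\frac{\eps^2}2\Delta-\V\Big)\Phi
=e^{i(y-t/2)/\eps}\Big(g\,(i\eps\pa_y-H(y))u+\frac{\eps^2}2\pa_y^2(gu)\Big),
\]
with $g$ evaluated at $y-t$. By \eqref{eq:res}, the right-hand side has norm at most $C\eps\gamma$ in $L^2(\RR^2)$. At a junction $t=y'$, the function $\Phi$ jumps by at most $\omega(y')$. Duhamel's formula, unitarity and \eqref{eq:jumps} give
\[
\|\pe(T)-\Phi(T)\|\le C\big(T\gamma+\sqrt\delta\big)\le C\sqrt\delta,
\]
since $T\gamma\le CNR^8ke^{-2k}\le C\delta$. Finally,
\[
|\Phi(T)|^2=g(y-T)^2\,w^{-1}|\varphi_{\rm out}(x/w)|^2,
\]
where $e^{-1/4}\le w\le e^{1/4}$ on the support, so that $wI_\pm\subset\pm[\frac12,2]$. Point (b) follows from \eqref{eq:out}.\qed

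\section{The splitting scheme}\label{sec:split}

In this section, constants may depend on $d$, $K$, $s$ and the support of $A_0$. We translate the potential so that $x_*=0$. All operators act on $H^\infty(\RR^d)$, which they preserve. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:pf}
For each integer $q\ge1$, one can compute in time polynomial in $q$ an integer $N_1\le Cq^C$, reals $c_1,\dots,c_{N_1}\in[-1,1]$ and indices $i_j\in\{1,2\}$ such that
\[
\big\|e^{c_1a_{i_1}}\cdots e^{c_{N_1}a_{i_{N_1}}}-e^{a_1+a_2}\big\|\le e^{-q}
\]
for all $a_1,a_2$ of norm at most $1$ in any unital Banach algebra.
\end{lemma}

\subsection{Uniform bounds and commutators}
Let $p\ge2$ be even, let $P_j=-i\eps\pa_j$, and set
\[
\Lambda_0=K(2p+4)^s,\qquad \Lambda=4K(p+2)\Lambda_0,\qquad
\|\varphi\|_n=\max_{|\alpha|\le n}\Lambda^{-|\alpha|}\|P^\alpha\varphi\|.
\]

\begin{lemma}\label{lem:comm}
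We have $\|e^{t\N_i}\varphi\|_{p+2}\le e^{|t|}\|\varphi\|_{p+2}$ for $i=1,2$, and $\|\pe(t)\|_{p+2}\le C_1^p$ for all $t$. There is $\Gamma\in[1,Cp^C]$ such that, for $1\le j\le p+1$,
\[
\big\|[\N_{i_j},[\dots,[\N_{i_2},\N_{i_1}]\dots]]\varphi\big\|\le\eps^{-1}\Gamma^j\|\varphi\|_{p+2}.
\]
\end{lemma}

\begin{proof}
For $|\beta|\le2p+4$ we have $|\pa^\beta\V|\le K\Lambda_0^{|\beta|}$. Since $(1+\Lambda_0/\Lambda)^{p+2}\le1+1/(2K)$, the Leibniz rule gives, for $n,|\beta|\le p+2$,
\begin{equation}\label{eq:leib}
\|P_j\varphi\|_{n-1}\le\Lambda\|\varphi\|_n,\qquad \|(\pa^\beta\V)\varphi\|_n\le2K\Lambda_0^{|\beta|}\|\varphi\|_n.
\end{equation}
It also gives $\|[P^\alpha,\N_2]\varphi\|\le\Lambda^{|\alpha|}\|\varphi\|_{p+2}$ for $|\alpha|\le p+2$, because each term of the commutator carries a factor $\eps$. The first claim follows from Gronwall's lemma for $i=2$, and is obvious for $i=1$.

The bound \eqref{eq:leib} also holds for $S_0$, and $P^\alpha\pe(0)=e^{iS_0/\eps}(P+\nabla S_0)^\alpha A_0$. Hence $\|\pe(0)\|_{p+2}\le C^p$. The operator $Q=1+(|P|^2+2\V)/\Lambda^2$ commutes with the flow of \eqref{eq:S}. By Plancherel's theorem and \eqref{eq:leib},
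\[
\tfrac12\|\varphi\|_{n+2}\le\|Q\varphi\|_n\le(d+2)\|\varphi\|_{n+2}\qquad(n\le p).
\]
The conservation of $\|Q^{p/2+1}\pe(t)\|$ gives the second claim.

For a function $W(x)$ we have $[\N_1,P_j]=[\N_2,W]=0$ and
\[
[\N_2,P_j]=\pa_j\V,\qquad [\N_1,W]=-\tfrac12\sum_j\big(P_j\,(\pa_jW)+(\pa_jW)\,P_j\big).
\]
By induction, a commutator of length $j$ is $\eps^{-1}$ times a linear combination of products of at most $j+1$ factors $P_l$ or $\pa^\beta\V$. Each product contains at most $j-1$ derivatives of $\V$, and the absolute values of the coefficients sum to at most $d^j(j+1)!$. The last claim follows from \eqref{eq:leib}.
\end{proof}

\subsection{The local error estimates and the proof of Theorem \ref{thm:split}}
Apply Lemma \ref{lem:pf} with $q=\omega p$, where $\omega=\lceil2+\log C_1\rceil$ and $C_1\ge1$. Let $S(t)=\prod_je^{tc_j\N_{i_j}}$ and $\N=\N_1+\N_2$.

Set $X(r)=c_j\N_{i_j}$ for $j-1\le r<j$. Let $U(r)$ solve $\pa_rU=tUX(r)$ with $U(0)=1$, so that $U(N_1)=S(t)$. Then
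\begin{gather*}
S'(t)S(t)^{-1}=\int_0^{N_1}U(r)X(r)U(r)^{-1}dr,\\
U(r)YU(r)^{-1}=Y+t\int_0^rU(r')[X(r'),Y]U(r')^{-1}dr'.
\end{gather*}
Iterating the second identity $p$ times in the first gives
\begin{multline}\label{eq:defect}
S'(t)S(t)^{-1}-\N=\sum_{j<p}t^jD_j(\N_1,\N_2)\\
+t^p\int_{0<r_p<\dots<r_0<N_1}U(r_p)\,[X(r_p),[\dots,[X(r_1),X(r_0)]\dots]]\,U(r_p)^{-1}\,dr.
\end{multline}
Here $D_j$ is a homogeneous Lie polynomial of degree $j+1$ that depends only on the $c_l$ and $i_l$.

To bound $D_j$, we perform the same computation in the Banach algebra of noncommutative power series in $a_1,a_2$ with summable coefficients. Let $E(t)=S(t)-e^{t(a_1+a_2)}$ in this algebra. The norm is additive over homogeneous components, so Lemma \ref{lem:pf} gives $\|E(t)\|,\|E'(t)\|\le e^{-q}$ for $|t|\le\frac12$. For such $t$,
\[
\Big\|\sum_{j\ge0}t^jD_j\Big\|=\big\|\big(E'-(a_1+a_2)E\big)S^{-1}\big\|\le Ce^{-q}.
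\]
Thus $\|D_j\|\le C2^je^{-q}$. By the Dynkin--Specht--Wever theorem \cite{Re}, a homogeneous Lie polynomial $\sum_wd_ww$ of degree $j+1$ equals $(j+1)^{-1}\sum_wd_w[w]$, where $[w]$ is the nested commutator of the letters of $w$.

Let $h\le e^{-\omega}/(N_1\Gamma)$ and $0\le t\le h$. Both $S(t)$ and $U(r_p)^{-1}S(t)$ are products of flows of total duration at most $N_1h\le1$. Lemma \ref{lem:comm} and \eqref{eq:defect} therefore give
\[
\big\|\big(S'(t)-\N S(t)\big)\varphi\big\|\le C\eps^{-1}N_1\Gamma e^{-\omega p}\|\varphi\|_{p+2}.
\]
By Duhamel's formula, $\|(S(h)-e^{h\N})\varphi\|$ is at most $h$ times this quantity. Choose the largest such $h$ for which $T/h$ is an integer, and sum the local errors along the exact solution. Since $S(h)$ is unitary,
\[
\|S(h)^{T/h}\pe(0)-\pe(T)\|\le CT\eps^{-1}N_1\Gamma e^{-2p}\le CT\eps^{-1}e^{-p}.
\]
This is at most $\delta$ for some $p\le C\log(2+T/\eps\delta)$. The number of flows is $N_1T/h\le CTp^C$.\qed

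\subsection{Proof of Theorem \ref{thm:main}(i)}
Apply Theorem \ref{thm:split} with $\delta=1/100$. The scheme is a product of at most $3N$ operators. Each one is the unitary Fourier transform $\F$, its inverse, or a multiplication by $e^{-it_j\V(x+x_*)/\eps}$ or $e^{-it_j\eps|x|^2/2}$.

Each of these operators has norm at most $C_n\eps^{-n}$ for the norm $\sum_{|\alpha|+|\beta|\le n}\|x^\alpha\pa^\beta\varphi\|$. Take $n$ large, depending only on $d$. By the Sobolev inequality, every intermediate state $\varphi$ satisfies
\[
|\varphi(x)|+|\nabla\varphi(x)|\le R(1+|x|)^{-2d-2},
\]
where $\log R$ is polynomial in the size of the input.

Let $M$ be a power of two and $\varrho=(2\pi/M)^{1/2}$. For $j\in\ZZ^d\cap[-M/2,M/2)^d$, define
\[
(\Sigma\varphi)_j=\varrho^{d/2}\varphi(\varrho j),\qquad
(\Sigma'\varphi)_j=\varrho^{d/2}\sum_{l\in\ZZ^d}\varphi(\varrho j+\varrho Ml).
\]
The map $\Sigma$ commutes with multiplications. By Poisson's formula, $\Sigma'$ intertwines $\F$ with the unitary discrete Fourier transform. For our states, $\|\Sigma\varphi-\Sigma'\varphi\|_{\ell^2}\le CRM^{-1/2}$. Moreover, the Riemann sum of $|\varphi|^2$ over a half-space or over $\RR^d$ differs from the integral by at most $CR^2M^{-1/2}$. Hence the discrete scheme gives the required mass within $1/20$ for some $M$ such that $\log M$ is polynomial in the input.

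We store the grid on $d\log_2M$ qubits. The discrete Fourier transform, and the multiplication by a phase computable in polynomial time, have quantum circuits of polynomial size for any inverse polynomial accuracy \cite{NC}. To prepare $\Sigma\pe(0)$, form the uniform superposition over the grid points of a cube of bounded size that contains the support of $A_0$. Then give an auxiliary qubit the amplitude $A_0/K$ on $|1\rangle$, measure it, and apply the phase $e^{iS_0/\eps}$. The outcome $1$ has a probability bounded below, so a bounded number of trials succeeds with probability $99/100$.

After running the scheme, we measure the position and test whether it lies in the translated half-space. This succeeds with a probability within $1/10$ of the required mass. A majority vote over independent runs decides (P).\qed

\appendix
\section{Proof of Lemma \ref{lem:pf}}\label{app}

The proof uses well-conditioned extrapolation, as in \cite{LKW}, inside a recursive correction of the Solovay--Kitaev type \cite{NC}.

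\subsection{Notations}
A \emph{curve} is a holomorphic map $\Phi$ from the unit disc to the invertible elements of a complex unital Banach algebra, with $\Phi(0)=1$ and $\|\Phi^{\pm1}-1\|\le1$. By the Schwarz lemma, $\|\Phi(z)^{\pm1}-1\|\le|z|$. Set $X=\Phi'(0)$. Consider products
\[
\Theta(\sigma,z)=\prod_{j=1}^M\Phi\big((\gamma_j+\sigma\beta_j)z\big)^{\pm1},
\]
with real $\gamma_j,\beta_j$ that do not depend on $\Phi$. Their \emph{size} is $M$ and their \emph{length} is $L=\sum(|\gamma_j|+|\beta_j|)$.

Such a product is a \emph{word} if all $\beta_j$ vanish. It is a \emph{loop} if $\Theta(0,z)=1$ for all $\Phi$, and its \emph{generator} is then $Y(z)=\pa_\sigma\Theta(0,z)$. If $|z|L\le\frac12$, a loop is a curve in $\sigma$, and $\|Y(z)\|\le2|z|L$.

An \emph{ideal product} $F(z)$ is a product of words and of factors $e^{\eta Y(z)}$, with $\eta\in[-1,1]$ and $Y$ the generator of a loop. Sizes and lengths are added. Then $\|F(z)-1\|\le e^{2|z|L}-1\le1$ for $|z|L\le\frac14$. The loop $\Phi(\sigma z)$ shows that $e^{zX}$ is an ideal product.

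\subsection{Correction of an ideal product}

\begin{lemma}\label{lem:corr}
There is an absolute constant $c\ge1$ with the following property. Let $F$ be an ideal product of size $M$ and length $L$, with $F=1+O(z^q)$ for all $\Phi$. Let $n>q\ge2$ and $\rho\ge1$. There is a loop with generator $Y$ such that $e^{-\rho^{-q}Y}F=1+O(z^n)$, and this new ideal product has size at most $n^cM$ and length at most $n^c\rho L$.
\end{lemma}

\begin{proof}
Let $J=4n^2$. For polynomials of degree at most $n$ on $[0,b]$, Markov's inequality reads $\sup|Q'|\le(2n^2/b)\sup|Q|$. If every point of $[0,b]$ is within $b/J$ of a finite subset $E$, it follows that $\sup|Q|\le2\max_E|Q|$. By duality there are real coefficients such that, for all these $Q$ and for $1\le k\le n$,
\begin{align*}
Q(0)&=\sum_{m=J}^{J^2}b_mQ(1/m),&\sum_m|b_m|&\le2,\\
\frac{Q^{(k)}(0)}{k!}&=\sum_{l=0}^Jc_{lk}Q(l),&\sum_l|c_{lk}|&\le\frac{2^{1-k}}{k!}.
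\end{align*}
They are found by linear programming with rational data. Set $e_l=\sum_{k=q}^{n-1}\rho^{-k}c_{lk}/k$. Then $\sum_le_l(\rho l)^k=1/k$ for $q\le k<n$, and $\sum_l|e_l|\le\rho^{-q}/2$.

Let $W_m$ be the word obtained from $F$ by replacing each factor $e^{\eta Y}$ by $\Theta(\eta/m,z)^m$, where $\Theta$ is the loop of that factor. The coefficient of $z^k$ in $\log\Theta(\sigma,z)$ is a polynomial in $\sigma$ of degree at most $k$ that vanishes at $0$. Hence the coefficient of $z^k$ in $Z_m=\log W_m$ is a polynomial in $1/m$ of degree at most $k$. Its value at $0$ is the coefficient of $z^k$ in $\log F$. For an integer $j$, set
\[
Y_{jm}=z\pa_z(W_m^j)\,W_m^{-j}=\sum_{r\ge0}\frac{j^{r+1}}{(r+1)!}\operatorname{ad}_{Z_m}^r(z\pa_zZ_m).
\]
The coefficient of $z^k$ in $Y_{jm}$ is a polynomial in $j$ of degree at most $k$. Therefore
\[
\sum_{j,m}c_{j1}b_mY_{jm}=z\pa_z\log F+O(z^n).
\]
Since $\log F=O(z^q)$, we obtain
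\[
\sum_{j,m,l}c_{j1}b_me_l\,Y_{jm}(\rho lz)=\log F+O(z^n).
\]
The left-hand side is $\rho^{-q}$ times the generator of the loop
\[
\prod_{j,m,l}W_m\big((1+\sigma\rho^qc_{j1}b_me_l)\rho lz\big)^j\;W_m(\rho lz)^{-j}.
\]
As $\rho^q|c_{j1}b_me_l|\le1$, this loop has size at most $8J^7M$ and length at most $12J^8\rho L$.
\end{proof}

\subsection{The recursion}
The symmetric word $\Phi(z/2)\Phi(-z/2)^{-1}$ and the triple jump of \cite{Yo} give a fixed word $W_*=e^{zX}+O(z^{16})$. Let $M_0$ and $L_0$ be the size and the length of $F_0=W_*^{-1}e^{zX}$.

\smallskip\noindent\emph{Claim.} There are absolute constants $\omega$ and $C_0$ with the following property. For $P\ge1$ and $0<\tau\le(C_0P)^{-16c}$, there is a product of at most $M_0P^\omega$ factors $\Phi(\gamma)^{\pm1}$, with $\gamma\in(-1,1)$ independent of $\Phi$, which is within $2P^\omega\tau^P$ of $e^{\tau X}$ for every curve.
\smallskip

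Set
\[
q_i=16^{2^i},\qquad \rho_i=\tau^{-2^{-i-2}},\qquad w_i=2^{-i-2}q_i\ge\sqrt{q_i}\ge4.
\]
Lemma \ref{lem:corr} gives successively $F_{i+1}=e^{-\eta_iY_i}F_i=1+O(z^{q_{i+1}})$, where $\eta_i=\rho_i^{-q_i}=\tau^{w_i}$. The loop $\Theta_i$ with generator $Y_i$ has size at most $M_0q_{i+1}^{2c}\le M_0w_i^{8c}$. Choose $\omega$ so that $M_0\sum_iw_i^{8c-\omega}\le\frac18$.

Let $I$ be the first index with $q_I\ge4P$, so that $q_I\le16P^2$. The length of $F_I$ is $L_I\le L_0q_I^{2c}\tau^{-1/2}$. If $C_0$ is large, then $4\tau L_I\le\tau^{1/4}\le\frac1{10}$ and $P^\omega\tau^P\le\frac1{10}$. The Schwarz lemma gives $\|F_I(\tau)-1\|\le(4\tau L_I)^{q_I}\le\tau^P$, and
\[
e^{\tau X}=W_*(\tau)\;e^{\eta_0Y_0(\tau)}\cdots e^{\eta_{I-1}Y_{I-1}(\tau)}\;F_I(\tau).
\]

If $P\le4$, then $I=0$ and $W_*(\tau)$ proves the claim. Otherwise, $4\le w_i<P$ for $i<I$. By induction on $\lceil\log_4P\rceil$, the claim applies to the curve $\Theta_i(\cdot,\tau)$ with $(\eta_i,P/w_i)$ in place of $(\tau,P)$. It approximates $e^{\eta_iY_i(\tau)}$ within $2(P/w_i)^\omega\tau^P$.

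Substitute these approximations and drop $F_I$. All arguments of $\Phi$ are at most $\tau L_I<1$ in absolute value. The total size is at most
\[
M_0+M_0^2\sum_iw_i^{8c}(P/w_i)^\omega\le M_0P^\omega.
\]
The norms of the exact or approximate factors have a product at most $\frac32$. The error is therefore at most $\frac32(\tau^P+\frac14P^\omega\tau^P)\le2P^\omega\tau^P$. This proves the claim.

\smallskip
To conclude, take the curve $\Phi(z)=e^{za_1/4}e^{za_2/4}$, and let $1/\tau=\lceil(C_0P)^{16c}\rceil$. Then $e^{a_1+a_2}=(e^{\tau X})^{4/\tau}$. Repeating the product of the claim $4/\tau$ times gives polynomially many exponentials and an error at most $CP^\omega\tau^{P-1}$. This is at most $e^{-q}$ for $P=q+C$. The coefficients are obtained from polynomially many linear programs, rational powers and arithmetic operations, on numbers whose logarithms are polynomially bounded above. They can therefore be computed in polynomial time.\qed

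\begin{thebibliography}{99}
\bibitem{BCM} C. Besse, R. Carles and F. M\'ehats, \emph{An asymptotic preserving scheme based on a new formulation for NLS in the semiclassical limit}, Multiscale Model. Simul. 11 (2013).
\bibitem{BF} Y. Borns-Weil and D. Fang, \emph{Uniform observable error bounds of Trotter formulae for the semiclassical Schr\"odinger equation}, Multiscale Model. Simul. 23 (2025).
\bibitem{BR} A. Bouzouina and D. Robert, \emph{Uniform semiclassical estimates for the propagation of quantum observables}, Duke Math. J. 111 (2002).
\bibitem{BCCK} L. Brenner, L. Caha, X. Coiteux-Roy and R. Koenig, \emph{Factoring an integer with three oscillators and a qubit}, preprint (2024).
\bibitem{BDK} L. Brenner, B. Dias and R. Koenig, \emph{Trading modes against energy}, preprint (2025).
\bibitem{CLM} P. Chartier, L. Le Treust and F. M\'ehats, \emph{Uniformly accurate time-splitting methods for the semiclassical linear Schr\"odinger equation}, ESAIM Math. Model. Numer. Anal. 53 (2019); arXiv:1601.04825.
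\bibitem{Ch} X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Gu\'ery-Odelin and J. G. Muga, \emph{Fast optimal frictionless atom cooling in harmonic traps}, Phys. Rev. Lett. 104 (2010).
\bibitem{CSTWZ} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, \emph{Theory of Trotter error with commutator scaling}, Phys. Rev. X 11 (2021).
\bibitem{DT} S. Descombes and M. Thalhammer, \emph{An exact local error representation of exponential operator splitting methods for evolutionary problems and applications to linear Schr\"odinger equations in the semi-classical regime}, BIT 50 (2010).
\bibitem{Fe} R. P. Feynman, \emph{Quantum mechanical computers}, Found. Phys. 16 (1986).
\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.
\bibitem{GS} B. Georgeot and D. L. Shepelyansky, \emph{Exponential gain in quantum computing of quantum chaos and localization}, Phys. Rev. Lett. 86 (2001).
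\bibitem{GJP} F. Golse, S. Jin and T. Paul, \emph{On the convergence of time splitting methods for quantum dynamics in the semiclassical regime}, Found. Comput. Math. 21 (2021).
\bibitem{GKP} D. Gottesman, A. Kitaev and J. Preskill, \emph{Encoding a qubit in an oscillator}, Phys. Rev. A 64 (2001).
\bibitem{JLL} S. Jin, X. Li and N. Liu, \emph{Quantum simulation in the semi-classical regime}, Quantum 6 (2022); arXiv:2112.13279.
\bibitem{LL} C. Lasser and C. Lubich, \emph{Computing quantum dynamics in the semiclassical regime}, Acta Numer. 29 (2020).
\bibitem{LB} S. Lloyd and S. L. Braunstein, \emph{Quantum computation over continuous variables}, Phys. Rev. Lett. 82 (1999).
\bibitem{LKW} G. H. Low, V. Kliuchnikov and N. Wiebe, \emph{Well-conditioned multiproduct Hamiltonian simulation}, arXiv:1907.11679.
\bibitem{Mo} C. Moore, \emph{Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. 64 (1990).
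\bibitem{MDK} K. Murota, J. W. Dai and B. Koczor, \emph{Product formulae with exponentially improved overhead}, arXiv:2611.37887.
\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2000.
\bibitem{PBM} G. Pantaleoni, B. Q. Baragiola and N. C. Menicucci, \emph{Modular bosonic subsystem codes}, Phys. Rev. Lett. 125 (2020).
\bibitem{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem{Ta} T. Tao, \emph{On the universality of potential well dynamics}, Dyn. Partial Differ. Equ. 14 (2017).
\bibitem{Tu} D. Turaev, \emph{Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps}, Nonlinearity 16 (2003).
\bibitem{Yo} H. Yoshida, \emph{Construction of higher order symplectic integrators}, Phys. Lett. A 150 (1990).
\bibitem{Za} C. Zalka, \emph{Simulating quantum systems on a quantum computer}, Proc. R. Soc. Lond. A 454 (1998).
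\bibitem{ZLLW} Y. Zheng, J. Leng, Y. Liu and X. Wu, \emph{On the computational complexity of Schr\"odinger operators}, preprint (2024).
\end{thebibliography}

\end{document}
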